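\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\br}[2]{[\![#1,#2]\!]}
\newcommand{\M}{{\cal M}}
\newcommand{\I}{{\cal I}}
\newcommand{\R}{{\cal R}}
\newcommand{\G}{{\cal G}}
\newcommand{\N}{{\cal N}}

\title{${\cal M}_{n}$-Extension over Arbitrary Algebras: The KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the algebras over which the $\M_n$-extension of the KdV equation is integrable, without assuming commutativity, associativity or a unit. The extension has a nondegenerate higher symmetry if and only if the algebra satisfies one cubic and two quartic identities. It then has commuting symmetries of all odd orders and a recursion operator, which we give in closed form. These algebras include the Jordan algebras and the Jordan dialgebras, and from dimension three on there are others. A criterion stated earlier for noncommutative algebras is shown not to be sufficient.
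\end{abstract}

\section{Introduction}

Many integrable systems arise by letting the unknown of a scalar equation take values in an algebra. Let $\M=\M_n$ be a real or complex algebra with basis $\Sigma_0,\dots,\Sigma_{n-1}$ and product $\Sigma_j\Sigma_k=f^i_{jk}\Sigma_i$. For $U=u^i\Sigma_i$ the $\M_n$-extension of the Korteweg-de Vries (KdV) equation is
\begin{equation}\label{kdv}
U_t=K:=U_{xxx}+6UU_x,\qquad\text{i.e.}\qquad u^i_t=u^i_{xxx}+6f^i_{jk}u^ju^k_x .
\end{equation}
G\"urses and Pekcan \cite{GP1} give its recursion operator when $\M$ is commutative, associative and unital (see also \cite{GP2,SZ}), and they leave integrability undecided when $\M$ is not commutative. Svinolupov \cite{Svi} proved that a commutative algebra gives higher symmetries exactly when it is a Jordan algebra (see also \cite{Sok}). G\"urses and Karasu \cite{GK} allowed nonsymmetric $f^i_{jk}$, for recursion operators of a prescribed form with a single $D^{-1}$. General criteria for two-component systems were obtained recently by Mikhailov, Novikov and Wang \cite{MNW}. The closest earlier statement is Theorem 2 of Shestakov and Sokolov \cite{SS}. It asserts that (\ref{kdv}) has a polynomial symmetry of order $m\ge5$ if and only if $(ab-ba)c=0$ and the quotient of $\M$ by its commutators is a Jordan algebra. We shall see that these conditions are not sufficient.

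In this work we solve the problem for arbitrary constants $f^i_{jk}$. Subscripts on fields denote $x$-derivatives, $U_j=D^jU$. We consider symmetries $U_\tau=S(U,\dots,U_m)$ with $S$ smooth near the origin (holomorphic in the complex case). Such a symmetry is called \emph{nondegenerate} if the matrix $T=\partial S/\partial U_m$ at the origin is invertible and diagonalizable over $\mathbb C$. The usual normalization is $T=1$. We call (\ref{kdv}) \emph{integrable} if it has a nondegenerate symmetry of some order $m\ge4$. Put $[a,b]=ab-ba$ and $(a,b,c)=(ab)c-a(bc)$. We prove in Theorem \ref{main} that (\ref{kdv}) is integrable if and only if
\begin{align}
&[a,b]\,c=0,\label{C1}\\
&a(a^2b)=a^2(ab),\label{C2}\\
&(a^2,b,b)=2(a,b,ab)\label{C3}
\end{align}
for all $a,b,c\in\M$. In Theorem \ref{rec} we give a recursion operator for every such algebra. The identity (\ref{C1}) is the one found in \cite{SS}. The identities (\ref{C1}) and (\ref{C2}) define the quasi-Jordan algebras of \cite{VF}. Adding $(a^2,b,c)=2(a,b,ac)$ gives the Jordan dialgebras \cite{Kol,Bre}. Integrability requires this last identity only for $c=b$, and the resulting class lies strictly between the two.

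The proof has three steps. First we obtain (\ref{C1}) from the cubic terms of a symmetry. Next we rewrite (\ref{kdv}) with a nonlocal commutative product, which reduces the remaining calculations to commutative ones. Finally we pass from one symmetry to all of them by divisibility. We use the symbolic method of Gelfand and Dickey \cite{GD}, and the divisibility argument is that of Sanders and Wang \cite{SW}. Recursion operators were studied through expansions in the fields in \cite{ZK}.

We write $L_ac=ac$, $\{a,b\}=[L_a,L_b]$, and
\begin{align*}
G(a,b,c)&=\{a,bc\}+\{b,ca\}+\{c,ab\},\\
F(a,b;c)&=L_{(ab)c}+L_aL_cL_b+L_bL_cL_a-L_{ab}L_c-L_{ac}L_b-L_{bc}L_a .
\end{align*}
Let $\I$ be the span of the commutators. If (\ref{C1}) holds, then $\I\M=0$, and $\I$ is an ideal because $cz=[c,z]$ for $z\in\I$. The operators $G$ and $F$ then depend on their arguments only modulo $\I$. Moreover $G$ is symmetric, $F$ is symmetric in $a,b$, and $F(a,a;b)c=(a^2,b,c)-2(a,b,ac)$. By polarization, (\ref{C2}) and (\ref{C3}) become
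\begin{equation}\label{pol}
G=0,\qquad F(a,b;c)d=-F(a,b;d)c .
\end{equation}
Jordan dialgebras are the case $G=F=0$.

\section{Noncommutative $\M_2$-extension of the KdV equation}

We first illustrate the results in low dimensions. Let $\M_2$ be noncommutative and satisfy (\ref{C1}). Then $\I$ is one-dimensional. Choosing $\Sigma_1\in\I$ we have
\[
\Sigma_0^2=\mu\Sigma_0+\nu\Sigma_1,\qquad \Sigma_0\Sigma_1=\lambda\Sigma_1,\qquad \Sigma_1\M_2=0,\qquad\lambda\ne0 .
\]
All the operators $L_a$ are multiples of $L=L_{\Sigma_0}$, so (\ref{C2}) holds. By (\ref{pol}), the identity (\ref{C3}) is equivalent to
\[
F(\Sigma_0,\Sigma_0;\Sigma_0)=L(L-\mu)(2L-\mu)=0 .
\]
Hence $\mu\neq0$, $\lambda\in\{\mu,\mu/2\}$, and $L$ is diagonalizable. After a change of basis $\mu=1$ and $\nu=0$. With $U=u\Sigma_0+v\Sigma_1$ the integrable systems are therefore
\begin{equation}\label{two}
u_t=u_{xxx}+6uu_x,\qquad v_t=v_{xxx}+6\lambda uv_x,
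\end{equation}
with $\lambda=1$ or $\lambda=\frac12$. Both algebras are Jordan dialgebras. Theorem \ref{rec} gives a lower triangular recursion operator with entries
\begin{align*}
&\R^0_0=D^2+4u+2u_xD^{-1},\\
&\R^1_0=2\lambda(v_xD^{-1}+D^{-1}v_x)-4\lambda(1-\lambda)D^{-1}uD^{-1}v_xD^{-1},\\
&\R^1_1=D^2+4\lambda u-2\lambda D^{-1}u_x+4\lambda(1-\lambda)D^{-1}uD^{-1}u .
\end{align*}

\noindent{\bf Remark 1}: For every $\lambda\neq 0$ the algebra of (\ref{two}) satisfies (\ref{C1}) and (\ref{C2}), and $\M_2/\I$ is the ground field. So it meets the conditions of \cite{SS}. Yet for $\lambda\notin\{0,\frac12,1\}$ the system has no polynomial symmetry of order $m\ge4$, even a degenerate one. Indeed, by Section 4 a homogeneous symmetry is determined by its linear part $TU_m$, and $T$ satisfies (\ref{T}). The first relation in (\ref{T}) says that $T$ commutes with ${\rm diag}(1,\lambda)$, so $T$ is diagonal. The second says that its two entries agree up to sign. Thus $T$ is zero or nondegenerate, and Theorem \ref{main} excludes the latter.

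\section{Noncommutative $\M_3$-extension of the KdV equation}

We consider two algebras, with $U=u\Sigma_0+v\Sigma_1+w\Sigma_2$.

\medskip
\noindent{\bf I}. Let $\Sigma_0$ be a unit, $\Sigma_1^2=\Sigma_1$, $\Sigma_1\Sigma_2=\Sigma_2$, and $\Sigma_2\Sigma_1=\Sigma_2^2=0$. This is a noncommutative version of Case V of \cite{GP1}. Since $[\Sigma_1,\Sigma_2]\Sigma_0\ne0$, the extension is not integrable.

\medskip
\noindent{\bf II}. Let the nonzero products be
\[
\Sigma_0^2=\Sigma_0,\qquad\Sigma_0\Sigma_1=\Sigma_1\Sigma_0=\tfrac12\Sigma_1,\qquad\Sigma_0\Sigma_2=\tfrac12\Sigma_2,\qquad\Sigma_1^2=\Sigma_2 .
\]
The extension is
\begin{equation}\label{three}
u_t=u_{xxx}+6uu_x,\qquad v_t=v_{xxx}+3(uv)_x,\qquad w_t=w_{xxx}+3uw_x+6vv_x .
\end{equation}
If $a,b,c$ have coordinates $\alpha_i,\beta_i,\gamma_i$, then
\[
L_a=\begin{pmatrix}\alpha_0&0&0\\ \alpha_1/2&\alpha_0/2&0\\0&\alpha_1&\alpha_0/2\end{pmatrix},\qquad L_{ab}=\tfrac12(\alpha_0L_b+\beta_0L_a).
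\]
The second formula gives (\ref{C1}) and (\ref{C2}). Multiplying the matrices we find
\begin{equation}\label{Fex}
F(a,a;b)c=\tfrac12\alpha_0\alpha_1(\beta_1\gamma_0-\beta_0\gamma_1)\,\Sigma_2 .
\end{equation}
This vanishes for $c=b$, but not identically. Hence (\ref{three}) is integrable, although its algebra is not a Jordan dialgebra. By Section 2, three is the least dimension in which this happens. The fifth order symmetry, given by (\ref{H}) below, is
\begin{align*}
u_\tau&=u_5+10uu_3+20u_1u_2+30u^2u_1,\\
v_\tau&=\big(v_4+5(uv_2+u_1v_1+u_2v)+10u^2v\big)_x,\\
w_\tau&=w_5+5(uw_3+u_1w_2+u_2w_1)+10u^2w_1\\
&\quad+10vv_3+20v_1v_2+30uvv_1+10u_1v^2 .
\end{align*}

\noindent{\bf Remark 2}: This example can be checked independently. If $v=\phi_x$ with $\phi_t=\phi_{xxx}+3u\phi_x$, then $w+\phi^2$ satisfies the same linear equation as $\phi$. The formula for $w_\tau$ says that this remains true for the fifth order flow.

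\section{$\M_n$-extension}

We work over $\mathbb C$, since (\ref{C1})--(\ref{C3}) are unaffected by complexification. The flows constructed below are real when $\M$ is real. Let $P_*$ be the Fr\'echet derivative of $P$ and put $\br{P}{S}=P_*S-S_*P$. Symmetries are the solutions of $\br{K}{S}=0$. Give $U_j$ the weight $j+2$. Since $K$ is homogeneous, each homogeneous component of the Taylor series of a symmetry is a polynomial symmetry. The component of weight $m+2$ has linear part $TU_m$.

\medskip
\noindent{\bf A.} Symbols. Let $P^{(r)}$ be the part of $P$ of degree $r$ in $U$. Its symbol $\hat P^{(r)}$ is the part of $P(\sum_{i=1}^ra_ie^{\xi_ix})$ that is linear in each $a_i\in\M$, with the exponential omitted. Symbols of differential polynomials are exactly the multilinear maps of $a_1,\dots,a_r$ that are polynomial in the wave numbers $\xi_i$ and invariant under permutations of the pairs $(a_i,\xi_i)$.

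We also admit \emph{formal} expressions, which are series over $r\ge1$ with symbols rational in the $\xi_i$. Then $D^{-1}$ is division by the sum of the wave numbers involved. The symbol of $P_*S$ is formed by substituting $\hat S$ into an argument of $\hat P$ and adding the wave numbers. So the bracket and the Jacobi identity extend to formal expressions. The symbol of $\br{TU_m}{P^{(r)}}$ is
\[
\G\hat P^{(r)}=(\xi_1+\dots+\xi_r)^m\,T\hat P^{(r)}-\sum_i\xi_i^m\hat P^{(r)}(\dots,Ta_i,\dots).
\]
For $T=1$ the operator $\G$ is multiplication by $g_m=(\sum\xi_i)^m-\sum\xi_i^m$.

The equation $\br KS=0$ says that $g_3\hat S^{(r)}$ is the symbol of $\br{S^{(r-1)}}{K^{(2)}}$ for all $r\ge2$. Hence a formal symmetry is determined by its linear part, and there is exactly one, $S_{T,m}$, with linear part $TU_m$. Its symbol $\hat S^{(r)}$ is homogeneous of degree $m+2-2r$. If all these symbols are polynomials, then $S_{T,m}$ is a differential polynomial, and we call it \emph{local}. Put $K_m=S_{1,m}$, so that $K_1=U_x$ and $K_3=K$. A formal symmetry without linear part is zero, and therefore
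\begin{equation}\label{comm}
\br{K_l}{S_{T,m}}=0 .
\end{equation}

\begin{Le}\label{irr}
For $r\ge4$ the polynomial $g_3$ is irreducible. If $m\ge4$ and $\mu_1\ne0$, it does not divide $\mu_0(\sum\xi_i)^m-\sum\mu_i\xi_i^m$.
\end{Le}
\begin{proof}
Setting $\xi_5=\dots=\xi_r=0$ reduces both claims to $r=4$. With $\xi_0=-\xi_1-\dots-\xi_4$, the projective surface $g_3=0$ is $\sum_0^4\xi_i=\sum_0^4\xi_i^3=0$. At a singular point all five $\xi_i^2$ would be equal and nonzero, which contradicts $\sum_0^4\xi_i=0$. So the surface is smooth and $g_3$ is irreducible.

The second polynomial has the form $-\sum_0^4\nu_i\xi_i^m$ with $\nu_1=\mu_1$. If it vanishes on the surface, then comparing gradients gives $\nu_i\xi_i^{m-1}=\alpha+\beta\xi_i^2$ at each point, for some numbers $\alpha,\beta$. At the point $(0,q,-q,p,-p)$ with $pq\neq0$ we get $\alpha=0$ and $\nu_1q^{m-3}=\nu_3p^{m-3}$. Varying $q$ gives $\nu_1=0$.
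\end{proof}

\noindent{\bf B.} Quadratic and cubic terms. Let $S=S_{T,m}$ with $m\ge4$, and put $\epsilon=(-1)^m$. We have $\hat K^{(2)}=6\kappa$ and $\hat S^{(2)}=2s$, where
\[
\kappa(a,b)=\xi_2\,ab+\xi_1\,ba,\qquad s=\frac{\G\kappa}{\xi_1\xi_2(\xi_1+\xi_2)} .
\]
Evaluating $\G\kappa$ at $\xi_1=0$ and at $\xi_2=-\xi_1$ shows that $s$ is a polynomial if and only if
\begin{equation}\label{T}
T(ab)=a(Tb),\qquad[Ta,b]+\epsilon[a,Tb]=0 .
\end{equation}
Assume (\ref{T}). Then $3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)\hat S^{(3)}=12\Phi$, where
\[
\Phi=\sum_{\{i,j\}}\Big(s\big(\kappa(a_i,a_j),a_l\big)-\kappa\big(s(a_i,a_j),a_l\big)\Big),\qquad\{i,j,l\}=\{1,2,3\}.
\]
By symmetry, $\hat S^{(3)}$ is a polynomial if and only if $\Phi$ vanishes at $(\xi_1,\xi_2,\xi_3)=(q,-q,p)$. Write $a,b,c$ for $a_1,a_2,a_3$. At this point $\G=p^m{\cal P}-q^m{\cal Q}$, where for a trilinear map $V$
\begin{align*}
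{\cal P}V&=TV(a,b,c)-V(a,b,Tc),\\
{\cal Q}V&=V(Ta,b,c)+\epsilon V(a,Tb,c).
\end{align*}
In the term $\{1,3\}$ of $\Phi$ the multiples of $(p+q)^m$ cancel, leaving
\[
-\frac{\G\,\kappa(\kappa(a,c),b)}{qp(p+q)},\qquad
\frac{\kappa(\kappa(a,c),b)}{p+q}=p\,b(ac)+q\big(b(ca)-(ac)b\big)+\frac{q^2[a,c]b}{p+q}.
\]
The term $\{2,3\}$ is obtained from this by $a\leftrightarrow b$, $q\to-q$. For the term $\{1,2\}$ we use $\kappa(a,b)=-q[a,b]$ and the limits
\begin{align*}
s(z,c)\big|_{(0,p)}&=p^{m-2}\big(mT(zc)+T(cz)-(Tc)z\big),\\
s(a,b)\big|_{(q,-q)}&=q^{m-2}\big((Ta)b+\epsilon\,a(Tb)+\epsilon m[a,Tb]\big).
\end{align*}
Put $V_0=b(ac)-a(bc)$ and $V_1=b(ca)+a(cb)-(ac)b-(bc)a$. Adding the three terms gives
\begin{align}
-qp\,\Phi={}&(p^m{\cal P}-q^m{\cal Q})\Big(pV_0+qV_1+\frac{q^2[a,c]b}{p+q}-\frac{q^2[b,c]a}{p-q}\Big)\nonumber\\
&+q^2p^{m-1}\big(mT([a,b]c)+T(c[a,b])-(Tc)[a,b]\big)\nonumber\\
&+p^2q^{m-1}\big((Ta)b+\epsilon\,a(Tb)+\epsilon m[a,Tb]\big)c .\label{Phi}
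\end{align}

\begin{Le}\label{cub}
Let $m\ge4$. If $T$ is invertible and diagonalizable and $S_{T,m}$ is local, then (\ref{C1}) holds. Conversely, if (\ref{C1}) holds and $m$ is odd, then $\hat K_m^{(2)}$ and $\hat K_m^{(3)}$ are polynomials.
\end{Le}
\begin{proof}
Let $a,b,c$ be eigenvectors of $T$ with eigenvalues $\mu_a,\mu_b,\mu_c$, and let $[a,b]\ne0$. By (\ref{T}), $\mu_a+\epsilon\mu_b=0$, so the terms with ${\cal Q}$ vanish. Also ${\cal P}([a,c]b)=(\mu_b-\mu_c)[a,c]b$. This is zero, because $[a,c]\ne0$ implies $\mu_c=-\epsilon\mu_a=\mu_b$. In the same way ${\cal P}([b,c]a)=0$. The coefficient of $p^2q^{m-1}$ in (\ref{Phi}) is therefore $\epsilon m\mu_b[a,b]c$, and (\ref{C1}) follows.

For $T=1$ and odd $m$, the relations (\ref{T}) hold, ${\cal P}={\cal Q}=0$, and (\ref{Phi}) equals $m(q^2p^{m-1}-p^2q^{m-1})[a,b]c$. This proves the converse.
\end{proof}

\noindent{\bf C.} A commutative calculation. In this part $\M$ is commutative, but not necessarily a Jordan algebra. Let $X_t=K_*X$ and $Y=D^{-1}X$, so that $Y_t=Y_3+6UY_1$. Put
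\[
\Delta=D^{-1}\{Y,U\},\qquad\R_0X=Y_3+4UY_1+2U_1Y+4\Delta U .
\]
For Jordan algebras $\R_0$ is the recursion operator of Svinolupov \cite{Svi}.

\begin{Le}\label{def}
We have $(D_t-K_*)\R_0X=E$, where
\begin{align}
E={}&-12\big(D^{-1}G(U,U,Y_1)\big)U+24\big(\Delta(UU_1)-(\Delta U)U_1-U(\Delta U_1)\big)\nonumber\\
&+12\big(\{Y,U^2\}U-2U(\{Y,U\}U)\big).\label{E}
\end{align}
\end{Le}
\begin{proof}
The terms linear in $U$ are
\[
6D^3(UY_1)-6D(UY_3)-12D(U_1Y_2)-6D(U_2Y_1)=0 .
\]
To the terms quadratic in $U$, the part $4UY_1+2U_1Y$ contributes
\begin{align*}
&24(UU_1)Y_1-12U_1(UY_1)-12U(U_1Y_1)+12(U_1^2+UU_2)Y\\
&\quad-12U_1(U_1Y)-12U(U_2Y)=12\big(\{Y_1,U_1\}U+\Delta_{xx}U_1+\Delta_xU_2\big).
\end{align*}
Differentiating $\Delta_x=\{Y,U\}$ in $t$ and integrating by parts gives
\[
\Delta_t=\Delta_{xxx}-3\{Y_1,U_1\}+3\{Y,U^2\}-3D^{-1}G(U,U,Y_1).
\]
Hence $4\Delta U$ contributes the opposite quadratic terms. Its cubic terms are
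\[
12\big(\{Y,U^2\}-D^{-1}G(U,U,Y_1)\big)U+24\Delta(UU_1)-24D\big(U(\Delta U)\big)=E .\qedhere
\]
\end{proof}

Take $X=K$. Then $Y=U_2+3U^2$ and $\Delta=\{U_1,U\}+\cdots$. In degrees at most three, $\R_0K$ equals
\[
H_0=D(U_4+10UU_2+5U_1^2+10UU^2).
\]
By Lemma \ref{def}, $\br K{H_0}$ has no terms of degree less than four. Therefore
\begin{equation}\label{KH0}
\br K{H_0}=\br{3D(U^2)}{10D(UU^2)}=20D\big(G(U,U,U)U_1\big).
\end{equation}

\noindent{\bf D.} Passage to noncommutative algebras. For an arbitrary algebra define
\[
P\bullet Q=D^{-1}(PQ_x+QP_x).
\]
This product is commutative, and
\[
K=U_3+3D(U\bullet U),\qquad K_*X=X_3+6D(U\bullet X).
\]
On symbols with total wave numbers $\xi$ and $\eta$ it is $(\eta PQ+\xi QP)/(\xi+\eta)$. It depends on the wave numbers only through these totals, so it is compatible with the substitutions that define the Fr\'echet derivative. Now Lemma \ref{def} and (\ref{KH0}) are identities between commutative monomials in the $a_i$, with coefficients rational in the $\xi_i$, and their proofs use no other property of the product. Hence they hold for every algebra when each product is replaced by $\bullet$. We mark this replacement by a superscript $\bullet$.

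Assume (\ref{C1}). Then $P\bullet Q\equiv PQ\equiv QP$ modulo $\I$, so the three have the same left multiplication. Induction on the formula $D(P\bullet Q)=PQ_x+QP_x$ gives the following rule.

\begin{quote}
The derivative of a $\bullet$-monomial is a sum over its factors. In each term one factor is differentiated, every product containing it is ordered so that it stands on the right, and $\bullet$ is replaced by the product of $\M$.
\end{quote}
Singling out one factor in this way is also how dialgebra identities are formed \cite{Kol}. The rule gives
\begin{align}
D\big(G(A,B,C)W\big)^\bullet={}&G(A,B,C)W_x+F(B,C;W)A_x\nonumber\\
&+F(C,A;W)B_x+F(A,B;W)C_x .\label{rule}
\end{align}
It also shows that $H=H_0^\bullet$ is local:
\begin{equation}\label{H}
H=U_5+10(UU_3+U_1U_2+U_2U_1)+10U^2U_1+20U(UU_1).
\end{equation}
By (\ref{KH0}) and (\ref{rule}),
\begin{equation}\label{KH}
\br KH=60\big(\{U,U^2\}U_2+F(U,U;U_1)U_1\big).
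\end{equation}
Since $U,U_1,U_2$ are independent, this vanishes exactly when (\ref{C2}) and (\ref{C3}) hold. We can now prove the criterion.

\begin{thm}\label{main}
For an arbitrary algebra $\M_n$ the following are equivalent.
\begin{itemize}
\item[(i)] The system (\ref{kdv}) has a nondegenerate symmetry of some order $m\ge4$.
\item[(ii)] The identities (\ref{C1}), (\ref{C2}) and (\ref{C3}) hold.
\item[(iii)] The system (\ref{kdv}) has a polynomial symmetry $K_m=U_m+\cdots$ of every odd order $m$.
\end{itemize}
In this case the flows $K_m$ commute, and $K_5$ is given by (\ref{H}).
\end{thm}
\begin{proof}
Assume (i). Then $S=S_{T,m}$ is local for an invertible diagonalizable $T$, and (\ref{C1}) holds by Lemma \ref{cub}. Put $B=\br KH$ and $C=\br HS$. Both are local, and $C$ has no linear part. The Jacobi identity gives $\br KC=\br BS$, and the right side starts in degree four. Hence $C^{(2)}=C^{(3)}=0$ and
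\[
g_3\hat C^{(4)}=-\G\hat B .
\]
Evaluate this on eigenvectors of $T$ and project onto an eigenspace. Then $\G$ becomes multiplication by a polynomial of the form in Lemma \ref{irr}. So $g_3$ divides $\hat B$. By (\ref{KH}), $\hat B$ has degree two in the $\xi_i$. Thus $B=0$, which gives (ii).

Assume (ii). Then $K_5=H$ is local. Suppose that the symbols of some $S=S_{T,m}$ are polynomials in all degrees less than $r$, where $r\ge4$. The equations $\br KS=0$ and $\br{K_5}S=0$ show that $g_3\hat S^{(r)}$ and $g_5\hat S^{(r)}$ are polynomials. By Lemma \ref{irr}, $g_3$ and $g_5$ are coprime, so $\hat S^{(r)}$ is a polynomial. Hence $S_{T,m}$ is local as soon as its quadratic and cubic symbols are polynomials. With Lemma \ref{cub} this gives (iii).

Clearly (iii) implies (i). The flows commute by (\ref{comm}).
\end{proof}

\begin{cor}
If $\M_n$ has a unit, then (\ref{kdv}) is integrable if and only if $\M_n$ is a Jordan algebra. If $\M_n$ is associative, then (\ref{kdv}) is integrable if and only if $abc=bac$. In particular, among unital associative algebras exactly the commutative ones give integrable extensions.
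\end{cor}
\begin{proof}
With a unit, (\ref{C1}) is commutativity. In a commutative algebra (\ref{C2}) is the Jordan identity, and it implies (\ref{C3}) because $F(a,b;c)d=G(a,b,d)c$. In an associative algebra (\ref{C2}) and (\ref{C3}) hold automatically.
\end{proof}

\begin{cor}
Let (\ref{kdv}) be integrable and let $T$ be any matrix. If $S_{T,m}$ is local for one $m\ge4$, then it is local for all $m\ge4$ of the same parity.
\end{cor}
\begin{proof}
By the proof of the theorem, locality is equivalent to (\ref{T}) together with the vanishing of (\ref{Phi}). Under (\ref{C1}), the fractions and the terms with a factor $m$ drop out of (\ref{Phi}). Six monomials remain, with the distinct exponents $m+1,m,m-1,2,1,0$ of $p$. Their coefficients depend on $m$ only through $\epsilon$.
\end{proof}

\section{Recursion operator}

For an $\M$-valued $X$ put $Y=D^{-1}X$. Define $\Delta,\Gamma,N$, with values in the linear maps of $\M$, by
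\begin{align*}
&\Delta=D^{-1}\{Y,U\},\qquad N=D^{-1}\big([\Delta,L_U]-L_{\Delta U}\big),\\
&\Gamma c=D^{-1}\big((U,c,X)-(Y,c,U_1)\big)\quad\text{for constant }c\in\M .
\end{align*}

\begin{thm}\label{rec}
Let $\M_n$ satisfy (\ref{C1})--(\ref{C3}). Then the operator
\begin{align}
\R X=X_2+D^{-1}\big(&4UX_1+4XU_1+2U_1X+2YU_2\nonumber\\
&+4\Delta U_1+4\Gamma U+8NU\big)\label{R}
\end{align}
satisfies $\R_t=[K_*,\R]$ and $\R K_m=K_{m+2}$. The term $NU$ vanishes identically if and only if $\M_n$ is a Jordan dialgebra.
\end{thm}

\noindent We prove these relations for the symbols. Expansion in the inverse of the wave number of $X$ turns the first one into an identity of pseudodifferential operators. The term $NU$ is built from the map
\begin{align}
\Theta(a,b,c,y)&=\big([\{y,c\},L_b]-L_{\{y,c\}b}\big)a\nonumber\\
&=F(b,y;c)a-F(b,c;y)a=F(b,c;a)y-F(b,y;a)c .\label{Th}
\end{align}
The second equality follows from the definition of $F$, and the third from (\ref{pol}).

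\begin{Le}\label{theta}
The map $\Theta$ takes values in $\I$ and vanishes if one argument lies in $\I$. Moreover
\begin{align}
\Theta(a,b,z^2,y)&=2\Theta(a,b,z,zy),\label{t1}\\
\Theta(a,z,z^2,y)&=\Theta(a,z^2,z,y),\label{t2}\\
\Theta(z,z^2,c,y)&=\Theta(z^2,z,c,y),\label{t3}\\
\Theta(z^2,b,c,y)&=2z\,\Theta(z,b,c,y).\label{t4}
\end{align}
\end{Le}
\begin{proof}
Modulo $\I$ we have $F(a,b;c)d\equiv G(a,b,d)c=0$, so the values lie in $\I$. The second form in (\ref{Th}) vanishes if $b$, $c$ or $y$ lies in $\I$, and the third vanishes if $a$ does.

The relation $G(z,z,y)=0$ reads $\{y,z^2\}=2\{zy,z\}$, which gives (\ref{t1}). Since $\{z,z^2\}=0$, the Jacobi identity gives $[\{y,z^2\},L_z]=[\{y,z\},L_{z^2}]$. Also $\{y,z^2\}z-\{y,z\}z^2\equiv\{z,z^2\}y=0$ modulo $\I$. These two facts give (\ref{t2}). By the second equality in (\ref{Th}),
\[
F(c,z^2;z)-F(c,z;z^2)=[\{z^2,z\},L_c]-L_{\{z^2,z\}c}=0 .
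\]
Inserting this in the third form of $\Theta$ gives (\ref{t3}).

Because $G=0$, we may write $F(z,z;c)=L_{z^2c}+2L_zL_cL_z-L_cL_{z^2}-2L_zL_{zc}$. Use this formula on the right, and the definition of $F$ on the left, of
\[
F(b,b;z^2)-2L_zF(b,b;z)=F(z,z;b^2)-2F(z,z;b)L_b .
\]
Both sides then consist of the same eight terms, so the equality holds. Polarize it in $b$, apply it to $y$, and use (\ref{pol}):
\[
F(b,c;z^2)y-2z\big(F(b,c;z)y\big)=F(z,z;bc)y+F(z,z;cy)b+F(z,z;by)c .
\]
The right side is symmetric in $c$ and $y$. By the third form of $\Theta$, this gives (\ref{t4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
By the rule of Section 4D,
\begin{align*}
&D(U\bullet X)=UX_1+XU_1,\qquad D(U_1\bullet Y)=U_1X+YU_2,\\
&D(\Delta U)^\bullet=\Delta U_1+\Gamma U .
\end{align*}
Hence $\R=\R_0^\bullet+8\N$, where $\N X=D^{-1}(NU)$. By Lemma \ref{def} we must show that
\begin{equation}\label{goal}
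E^\bullet+8(D_t-K_*)\N X=0 .
\end{equation}
This equation has a part cubic in $U$ and a part quartic in $U$.

\medskip
\noindent\emph{The cubic part.} Attach $(a_i,\xi_i)$, $i=1,2,3$, to $U$ and $(a_4,\xi_4)=(y,\eta)$ to $Y$. Let $\sigma=\xi_1+\xi_2+\xi_3$, and let $i,j,k$ always be a permutation of $1,2,3$. For $d=1,\dots,4$ let $J_d$ be the operator $G$ of the other three elements, applied to $a_d$. In any commutative algebra, with $\delta=\{y,c\}$, expansion gives
\begin{align*}
&\delta(ab)-(\delta a)b-a(\delta b)=G(a,b,y)c-G(a,b,c)y,\\
&\{Y,U^2\}U-2U(\{Y,U\}U)=G(U,U,Y)U-\tfrac23G(U,U,U)Y .
\end{align*}
So the symbol of (\ref{E}) is $24\sum_dr_dJ_d$, where
\[
r_i=\frac{\xi_j+\xi_k}{\eta+\xi_i}+\frac{\xi_j+\xi_k}{\eta+\xi_j+\xi_k},\qquad r_4=-2-\sum_{i=1}^3\frac{\xi_j+\xi_k}{\eta+\xi_i}.
\]
For $d\ne l$ put $\Omega_{dl}=F(a',a'';a_d)a_l$, where $a',a''$ are the two remaining elements. By (\ref{pol}) and (\ref{rule}), $\Omega_{dl}=-\Omega_{ld}$ and $(\eta+\sigma)J_d^\bullet=\sum_{l\ne d}\xi_l\Omega_{dl}$. Thus
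\[
\hat E^\bullet=\frac{24}{\eta+\sigma}\sum_{d<l}(r_d\xi_l-r_l\xi_d)\,\Omega_{dl}.
\]
Put
\[
g=\tfrac13g_3(\xi_1,\xi_2,\xi_3,\eta)=\sigma(\eta+\xi_i)(\eta+\xi_j+\xi_k)+\xi_j\xi_k(\xi_j+\xi_k).
\]
The last expression for $g$ shows that $\xi_1\xi_2\xi_3\,r_d=g\,t_d-\sigma(2\eta+\sigma)\xi_d$, where
\[
t_i=\frac{\xi_i}{\eta+\xi_i}+\frac{\xi_i}{\eta+\xi_j+\xi_k},\qquad t_4=2-\sum_{i=1}^3\frac{\xi_i}{\eta+\xi_i}.
\]
The multiples of $\xi_d$ cancel in $r_d\xi_l-r_l\xi_d$. With $\rho_{ik}=(\eta+\xi_i)^{-1}(\eta+\xi_i+\xi_k)^{-1}$ we obtain
\[
r_i\xi_j-r_j\xi_i=g(\rho_{ik}-\rho_{jk}),\qquad r_j\eta-r_4\xi_j=g(\rho_{ik}+\rho_{ki}).
\]
By (\ref{Th}), $\Omega_{ij}+\Omega_{j4}=\Theta(a_j,a_k,a_i,y)$. Therefore
\begin{equation}\label{sym}
\hat E^\bullet=8g_3\,\widehat{\N X},\qquad\widehat{\N X}=\frac1{\eta+\sigma}\sum_{(i,j,k)}\rho_{ik}\,\Theta(a_j,a_k,a_i,y).
\end{equation}
The cubic part of $(D_t-K_*)\N X$ has symbol $-g_3\widehat{\N X}$. So the cubic part of (\ref{goal}) holds.

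\medskip
\noindent\emph{The quartic part.} Regard $\Theta$ as a linear map on $\M^{\otimes4}$. Then
\[
\N X=D^{-1}\Theta(U\otimes W_2),\qquad W_2=D^{-1}(U\otimes W_1),\qquad W_1=D^{-1}(U\otimes Y).
\]
Let a dot denote one third of the nonlinear part of $D_t$. The arguments of $\Theta$ matter only modulo $\I$, so we may take $\dot U=(U^2)_x$ and $\dot Y=2UY_1$. Write $\simeq$ for equality after insertion into the last arguments of $\Theta$. Integrating by parts and using (\ref{t1}), (\ref{t2}) and (\ref{t3}) in turn, we get
\begin{align*}
\dot W_1&=U^2\otimes Y+D^{-1}(2U\otimes UY_1-U^2\otimes Y_1)\simeq U^2\otimes Y,\\
\dot W_2&\simeq U^2\otimes W_1+D^{-1}\big((U\otimes U^2-U^2\otimes U)\otimes Y\big)\simeq U^2\otimes W_1,\\
(\N X)^{\textstyle\cdot}&=\Theta(U^2\otimes W_2)+D^{-1}\Theta\big((U\otimes U^2-U^2\otimes U)\otimes W_1\big)\\
&=\Theta(U^2\otimes W_2).
\end{align*}
By (\ref{t4}) the last expression is $2U(\N X)_x$. The nonlinear part of $K_*\N X$ is $6U(\N X)_x+6(\N X)U_x$, and its second term vanishes because $\N X$ takes values in $\I$. This proves (\ref{goal}).

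\medskip
It follows that $\R K_m$ is a formal symmetry with linear part $U_{m+2}$, so it equals $K_{m+2}$.

Finally, the six functions $\rho_{ik}$ are linearly independent, as their residues at $\eta=-\xi_i-\xi_k$ show. By (\ref{sym}), $\N=0$ if and only if $\Theta=0$. By (\ref{Th}), $\Theta=0$ means that $\Omega_{dl}$ does not depend on $d$, say $\Omega_{dl}=\omega_l$. Skew symmetry then gives $\omega_l=-\omega_d$ for all $d\ne l$, so every $\omega_l$ is zero. Thus $\N=0$ if and only if $F=0$.
\end{proof}

\noindent{\bf Example 1}: If $\M_n$ is commutative and associative, then $\Delta=\Gamma=N=0$. Formula (\ref{R}) reduces to the operator $D^2+4U+2U_xD^{-1}$ of \cite{GP1}. If $\M_n$ is a Jordan algebra, it reduces to $\R_0$.

\medskip
\noindent{\bf Example 2}: For the system (\ref{three}) let $X=X^i\Sigma_i$. By (\ref{Fex}) and (\ref{Th}), the term of $\R$ that is cubic in the fields is
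\[
8\N X=2D^{-1}\big(uD^{-1}v+vD^{-1}u\big)D^{-1}\big(vD^{-1}X^0-uD^{-1}X^1\big)\,\Sigma_2 .
\]
It contains four nested integrations. No such term occurs for Jordan algebras or Jordan dialgebras.

\section{Concluding remarks}

The integrability of the $\M_n$-extension of the KdV equation is decided by the three identities (\ref{C1})--(\ref{C3}), for any structure constants. One nondegenerate higher symmetry gives the whole hierarchy, and the single formula (\ref{R}) generates it. By (\ref{C1}), every noncommutative integrable extension is triangular, with a Jordan KdV system on $\M/\I$ driving the remaining components. The quartic identities specify exactly which such couplings are allowed.

Our proof of necessity uses the diagonalizability of the leading matrix $T$. We make no claim about systems whose higher symmetries all have singular or non-diagonalizable leading matrices. The product $\bullet$ may also be useful for noncommutative extensions of other equations, such as the Sawada-Kotera and Kaup-Kupershmidt equations.

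\begin{thebibliography}{99}
\bibitem{GP1} M. G\"urses and A. Pekcan, The method of ${\cal M}_n$-extension: The KdV equation, arXiv:2501.04673.
\bibitem{GP2} M. G\"urses and A. Pekcan, Method of ${\cal M}_n$-extension via Frobenius companion matrices, arXiv:2503.05635.
\bibitem{SZ} I. A. B. Strachan and D. Zuo, Frobenius manifolds and Frobenius algebra-valued integrable systems, arXiv:1403.0021.
\bibitem{Svi} S. I. Svinolupov, Jordan algebras and generalized Korteweg-de Vries equations, Theor. Math. Phys. {\bf 87}, 611--620 (1991).
\bibitem{Sok} V. V. Sokolov, Symmetry approach to integrability and non-associative algebraic structures, arXiv:1711.10624.
\bibitem{GK} M. G\"urses and A. Karasu, Integrable coupled KdV systems, arXiv:solv-int/9711015.
\bibitem{MNW} A. V. Mikhailov, V. Novikov and J. P. Wang, Global results on the classification of two-component integrable evolutionary systems, arXiv:2606.25802.
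\bibitem{SS} I. P. Shestakov and V. V. Sokolov, Multi-component generalizations of mKdV equation and non-associative algebraic structures, arXiv:1905.01016.
\bibitem{VF} R. Vel\'asquez and R. Felipe, Quasi-Jordan algebras, Comm. Algebra {\bf 36}, 1580--1602 (2008).
\bibitem{Kol} P. S. Kolesnikov, Varieties of dialgebras and conformal algebras, Sib. Math. J. {\bf 49}, 257--272 (2008).
\bibitem{Bre} M. R. Bremner, On the definition of quasi-Jordan algebra, arXiv:1008.2009.
\bibitem{GD} I. M. Gelfand and L. A. Dickey, Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations, Russian Math. Surveys {\bf 30}(5), 77--113 (1975).
\bibitem{SW} J. A. Sanders and J. P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations {\bf 147}, 410--434 (1998).
\bibitem{ZK} V. E. Zakharov and B. G. Konopelchenko, On the theory of recursion operator, Commun. Math. Phys. {\bf 94}, 483--509 (1984).
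\end{thebibliography}

\end{document}
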